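\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Dd}{\mathbb D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Xc}{\mathcal X}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1:} #2\\}

\title[Singular mean-field limits by bounded correctors]{Mean-field limits beyond square-integrable forces:\\[1mm] a short proof by bounded correctors}
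\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duerinckx and Jabin on the mean-field limit of classical particles with forces $K\in L^{2-\eta}_\loc$, with or without velocity diffusion. This theorem contains the derivation of the 2D Vlasov-Poisson equation without cutoff. Our proof uses no hierarchy. Bounded solutions of the backward Liouville equation are tested against one explicit weight, made of two-particle correctors truncated one dyadic scale at a time, and Gronwall's inequality concludes. The hypotheses on the force and on the mean-field solution are somewhat weaker than in the original statement, and the marginals converge in total variation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $N\ge2$ identical particles move in $\Dd:=\R^d\times\R^d$ under a pair force $K:\R^d\to\R^d$ and independent Brownian motions $B_i$,
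\[
dX_{i}=V_{i}\,dt,\qquad dV_{i}=\frac1{N-1}\sum_{j:j\ne i}K(X_{i}-X_{j})\,dt+\sqrt{2\alpha}\,dB_{i},
\]
where $\alpha\ge0$ may vanish. Their joint density $F_N$, a symmetric function of the variables $z_i=(x_i,v_i)$, formally solves the Liouville equation
\begin{equation}\label{eq:Liouville}
\partial_tF_N+\sum_{i}(v_i\cdot\nabla_{x_i}-\alpha\triangle_{v_i})F_N+\frac1{N-1}\sum_{i\ne j}K(x_i-x_j)\cdot\nabla_{v_i}F_N=0.
\end{equation}
The mean-field problem is to show that the marginals $F_{N,k}:=\int F_N\,dz_{k+1}\ldots dz_N$ approach $f^{\otimes k}$, where $f$ solves the Vlasov equation
\begin{equation}\label{eq:Vlasov}
\partial_tf+v\cdot\nabla_xf-\alpha\triangle_vf+(K\ast f)\cdot\nabla_vf=0,\qquad K\ast f:=K\ast\rho,\quad\rho:=\int_{\R^d}f\,dv.
\end{equation}

This is classical for Lipschitz forces~\cite{BH,Dob}. Singularities milder than $|x|^{-1}$ were treated in~\cite{HJ}, and all bounded forces in~\cite{JW}. Bresch, Duerinckx and Jabin~\cite{BDJ} reached $K\in L^2_\loc$ by studying the Hoeffding components of bounded solutions of the backward Liouville equation. Duerinckx and Jabin~\cite[Theorem~1.1]{DJ} then went below the exponent~$2$, which covers the 2D Coulomb force of either sign. Their proof has four parts. It starts from the hierarchy of equations for the Hoeffding components. It proves regularity estimates by an iteration over the levels of this hierarchy, separately for $\alpha>0$ and $\alpha=0$. It passes to the limit by compactness. Finally, it proves uniqueness for the limiting hierarchy by a Duhamel expansion along the linearized Vlasov flow. The purpose of this note is to prove the same theorem without any of these four parts.

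Several recent works reach stronger singularities under other assumptions. Nam and Nguyen~\cite{NN} combine the dual hierarchy with Morawetz estimates, for odd forces with a pointwise power bound and a positive, possibly small, diffusion. He and Lin~\cite{HL} treat the 3D Newtonian force for short times by a long analysis of trajectories. Closest to this note is the approximate Liouville flow method of Duerinckx and Jabin~\cite{DJ2}, which builds an approximate solution of~\eqref{eq:Liouville} from a Wick series and identifies the limit of $F_N/f^{\otimes N}$. It is carried out for $\alpha=0$ on the torus, for short times, smooth $f$, and forces with some Sobolev regularity; extensions are announced there. None of these works contains~\cite[Theorem~1.1]{DJ}, where $K$ is only assumed to lie in a Lebesgue space.

\subsection{Main result}
As in~\cite{DJ}, equation~\eqref{eq:Liouville} is understood in the sense of the weak duality solutions of~\cite[Appendix~A]{BDJ}. This notion refers to the backward equation
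\begin{equation}\label{eq:dual}
\partial_t\Phi_N+\sum_{i}(v_i\cdot\nabla_{x_i}+\alpha\triangle_{v_i})\Phi_N+\frac1{N-1}\sum_{i\ne j}K(x_i-x_j)\cdot\nabla_{v_i}\Phi_N=0.
\end{equation}
By a \emph{backward solution} on $[0,T]$ we mean a bounded distributional solution of~\eqref{eq:dual}, taken weakly-$*$ continuous in time. We need only the following property of a symmetric weak duality solution $F_N\in L^\infty(\R^+;L^1_+(\Dd^N))$ with initial data $F_N^\circ$; this is also how the notion is used in~\cite[Section~6.2]{DJ}. For each $T>0$ and each symmetric $\Phi_N^T\in C_c^\infty(\Dd^N)$, there is a backward solution $\Phi_N$ on $[0,T]$ with
\begin{equation}\label{eq:duality}
\Phi_N(T)=\Phi_N^T,\qquad\|\Phi_N\|_{L^\infty}\le\|\Phi_N^T\|_{L^\infty},\qquad\int_{\Dd^N}\Phi_N^TF_N(T)=\int_{\Dd^N}\Phi_N(0)F_N^\circ.
\end{equation}

We now list the assumptions on the mean-field solution. Set $b:=\nabla_v\log f$ and
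\[
(\sigma,\kappa):=(1,\tfrac15)\quad\text{if $\alpha=0$},\qquad(\sigma,\kappa):=(0,\tfrac16)\quad\text{if $\alpha>0$}.
\]
We assume, for some $T_0>0$ and $\delta\in(0,\frac12]$,
\begin{gather}
f\in L^\infty(0,T_0;\Pc\cap L^\infty(\Dd)),\quad\rho\in L^\infty([0,T_0]\times\R^d),\quad f^{-1}\in L^\infty_\loc([0,T_0]\times\Dd),\label{eq:H1}\\
f^\delta\in L^\infty(0,T_0;L^2_xH^\sigma_v\cap L^\infty_xH^\sigma_v),\qquad f^\delta b\in L^\infty(0,T_0;L^2_xH^\sigma_v),\label{eq:H2}\\
f^{\frac12-\delta}\big(|b|+\alpha|b|^2\big)\in L^\infty([0,T_0]\times\Dd).\label{eq:H3}
\end{gather}

\begin{theor}\label{th:main}
Let $d\ge1$, $\alpha\ge0$, and
\[
K\in L^p_\loc(\R^d),\qquad\sup_{|x|\ge1}|K(x)|<\infty,\qquad p=\frac{2d}{d+2\gamma},\qquad0\le\gamma<\min\{\kappa,\tfrac d6\}.
\]
Let $f$ be a weak solution of~\eqref{eq:Vlasov} with initial data $f_\circ\in\Pc\cap L^\infty(\Dd)$ that satisfies \eqref{eq:H1}--\eqref{eq:H3}. Let $F_N$ be symmetric weak duality solutions of~\eqref{eq:Liouville} whose initial data are probability densities with
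\begin{equation}\label{eq:initial}
\limsup_{N\uparrow\infty}\int_{\Dd^N}\frac{|F_N^\circ|^2}{f_\circ^{\otimes N}}<\infty.
\end{equation}
Then the following hold for every $T\in[0,T_0]$, as $N\uparrow\infty$.
\begin{enumerate}[(i)]
\item \emph{Contiguity:} $\int_{\Dd^N}F_N(T)\to1$, and for any symmetric Borel sets $A_N\subset\Dd^N$,
\[\int_{A_N}f_T^{\otimes N}\to0\qquad\Longrightarrow\qquad\int_{A_N}F_N(T)\to0.\]
\item \emph{Propagation of chaos:} $\|F_{N,k}(T)-f_T^{\otimes k}\|_{L^1(\Dd^k)}\to0$ for every fixed $k\ge1$, and more generally for $k=o(N)$.
\end{enumerate}
\end{theor}

\begin{rems}\
\begin{enumerate}[(a)]
\item \emph{Comparison with~\cite{DJ}:}
Theorem~\ref{th:main} contains~\cite[Theorem~1.1]{DJ}, which asserts narrow convergence for fixed $k$. That result assumes $\gamma<\gamma_*$, where $\gamma_*=\frac16$ if $\alpha>0$, and $\gamma_*=\frac12(\sqrt5-2)<\frac16$ if $\alpha=0$ and $d=1$. If $\alpha=0$ and $d\ge2$, then $\gamma_*$ is the smaller root of $8\gamma^2-(5d+4)\gamma+d$. This polynomial equals $-\frac{12}{25}$ at $\gamma=\frac15$, so $\gamma_*<\frac15$.

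As for $f$, the assumptions of~\cite{DJ} include~\eqref{eq:H1} and~\eqref{eq:H2}, with $H^{3/2}_v$ in place of $H^1_v$ when $\alpha=0$. They include~\eqref{eq:H3} when $\alpha=0$. When $\alpha>0$, they include a bound on $f^{(1/2-\delta)\wedge\delta/2}|b|^2$, which implies~\eqref{eq:H3} because $f$ is bounded. We do not need their Lipschitz bound on $K\ast f$, nor their conditions on $\triangle_v\log f$.

\smallskip\item \emph{Coulomb forces:}
For $d=2$, the forces $\pm x|x|^{-2}$ belong to $L^p_\loc$ for all $p<2$, so they are covered for every $\alpha\ge0$.

\smallskip\item \emph{Fluctuations:}
The central limit theorem~\cite[Theorem~1.4]{DJ} is a separate result, which we do not reprove. Item~(i) does give the size of the fluctuations. Indeed, for $s>d$, the empirical measure $\mu_N$ satisfies $\|\mu_N-f_T\|_{H^{-s}}=O(N^{-1/2})$ in probability under $f_T^{\otimes N}$, and therefore also under $F_N(T)$.
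\end{enumerate}
\end{rems}

\subsection{Bounded corrector approach}
We describe the argument informally. By duality, it is enough to take backward solutions $0\le u_N\le1$ and to show that the averages $I_N:=\int u_Nf^{\otimes N}$ tend to $0$ at time $0$ if they do so at time $T$. One computes
\[I_N'=\int_{\Dd^N}u_N\,U_N[q]\,f^{\otimes N},\]
where $U_N[q]$ is a degenerate $U$-statistic with kernel $K(x-x')\cdot b(z)$. If this kernel is square-integrable, then $U_N[q]$ has exponential tails in the limit. As $u_N$ is nonnegative and bounded, cutting $U_N[q]$ at height $CR$ gives
\begin{equation}\label{eq:heur}
|I_N'|\le CR\,I_N+Ce^{-R}+o(1)\qquad\text{for every $R\ge1$}.
\end{equation}
Gronwall's inequality on short intervals, followed by $R\uparrow\infty$, settles this case.

For more singular forces, the dyadic pieces $s_\ell$ of $q$ grow in $L^2$. However, up to a summable error, each $s_\ell$ is the derivative along the mean-field flow of a small function~$g_\ell$. This suggests replacing $f^{\otimes N}$ by $\exp(-\sum_\ell U_N[g_\ell])f^{\otimes N}$. Such a weight is hard to control, and truncating the whole exponent brings back the whole of $U_N[q]$ as an error. Our main observation is that \emph{each term should be truncated separately}, at summable heights. The exponent is then bounded. Moreover, the truncation of the $\ell$th corrector only meets the $\ell$th piece of the force, at a cost proportional to $\|s_\ell\|\|g_\ell\|$, which decays geometrically. In this way~\eqref{eq:heur} survives for the weighted average.

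The other ingredients are borrowed. The reduction to backward solutions comes from~\cite{BDJ}. The use of kinetic regularization to go below $L^2$, and the weights $f^\delta$, come from~\cite{DJ}. Lemma~\ref{lem:kinetic} is a dyadic form of the averaging lemma of~\cite{DL} and of the hypoelliptic estimate of~\cite{Bou}. Exponential bounds under $f^{\otimes N}$ are the basis of~\cite{JW}, and the way we use~\eqref{eq:heur} imitates Yudovich's uniqueness proof~\cite{Yud}. Correctors in test functions go back at least to~\cite{PSV}, and exponentials of $U$-statistics appear as mean-field likelihood ratios in~\cite{Szn}. Defects in the Liouville equation are also measured in $L^1(f^{\otimes N})$ in~\cite{DJ2}, where conclusions~(i) and~(ii) follow, in the setting described above, from the convergence of the likelihood ratio.

No result of these papers is used in the proof. Besides standard analysis, we only rely on the classical limit theorem for degenerate $U$-statistics, recalled in Section~\ref{sec:product}.

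\section{Dual reformulation}

From now on, the hypotheses of Theorem~\ref{th:main} are in force and $T\in(0,T_0]$ is fixed. Note that $\frac32<p\le2$. We set $E:=K\ast f$, we write $\E_t$ for the expectation under $f_t^{\otimes N}$, and $\|\cdot\|_t$ for the norm of $L^2(f_t^{\otimes2})$. On $\Dd^m$, the variable $Z=(X,V)$ collects all positions and velocities, and
\[\Tc_m:=\partial_t+V\cdot\nabla_X-\alpha\triangle_V.\]
For $m=2$ we also write $Z=(z,z')$. Constants $C$, and those implicit in $\lesssim$, depend only on $d,\alpha,\gamma,\delta,T_0,K$ and on the bounds on $f$.

Since $\rho$ is bounded in $L^1\cap L^\infty$, we have
\begin{equation}\label{eq:Kp}
\int_\Dd\big(|K(y-x)|^p+|K(x-y)|^p\big)f_t(z)\,dz\le C\qquad\text{for all $y\in\R^d$}.
\end{equation}
In particular, $E$ is bounded. By~\eqref{eq:H1}--\eqref{eq:H3}, $b$ is locally bounded, and $\nabla_vf=f^{1-\delta}f^\delta b$ is bounded in $L^1\cap L^\infty(\Dd)$. As $\Tc_1f=-E\cdot\nabla_vf$, Duhamel's formula gives $f\in C([0,T_0];L^1(\Dd))$.

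\subsection{Reduction to backward solutions}
The theorem is a consequence of the following statement, which is proved in Section~\ref{sec:gronwall}.

\begin{prop}\label{prop:main}
Let $u_N$ be backward solutions on $[0,T]$ with $0\le u_N\le1$. If $\E_T[u_N(T)]\to0$, then $\E_0[u_N(0)]\to0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
At time $0$, item~(i) follows from~\eqref{eq:initial} and the Cauchy-Schwarz inequality. Let $T>0$. Letting $\Phi_N^T\uparrow1$ in~\eqref{eq:duality} shows that $\int F_N(T)\le1$. Given $A_N$ as in~(i), choose a symmetric $\Phi_N^T\in C_c^\infty(\Dd^N)$ with values in $[0,1]$ such that
\[\int_{\Dd^N}\big|\Phi_N^T-\mathbf 1_{A_N^c}\big|\,\big(f_T^{\otimes N}+F_N(T)\big)\le\tfrac1N,\]
and let $\Phi_N$ be as in~\eqref{eq:duality}. Proposition~\ref{prop:main} applies to $u_N:=\frac12(1-\Phi_N)$. Hence,
\[
0\le1-\int_{\Dd^N}\Phi_N^TF_N(T)=2\int_{\Dd^N}u_N(0)F_N^\circ\le2\,\E_0[u_N(0)]^\frac12\Big(\int_{\Dd^N}\frac{|F_N^\circ|^2}{f_\circ^{\otimes N}}\Big)^\frac12\to0.
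\]
Thus $\int_{A_N^c}F_N(T)\to1$, which proves~(i) since the total mass is at most $1$.

For~(ii), let $\varphi_N$ be the sign of $F_{N,k}(T)-f_T^{\otimes k}$ and let $c_N:=\int\varphi_Nf_T^{\otimes k}$. Let $\psi_N$ be the symmetrization of $\varphi_N(z_1,\ldots,z_k)-c_N$ over all $N$ variables. It is also the symmetrization of the mean of $\lfloor N/k\rfloor$ copies of this function on disjoint blocks of variables, so $\E_T[\psi_N^2]\le\lfloor N/k\rfloor^{-1}\to0$. Since $|\psi_N|\le2$, item~(i) for the sets $\{|\psi_N|>\e\}$ gives $\int\psi_NF_N(T)\to0$. By the symmetry of $F_N$,
\[\|F_{N,k}(T)-f_T^{\otimes k}\|_{L^1}=\int_{\Dd^N}\psi_NF_N(T)+c_N\Big(\int_{\Dd^N}F_N(T)-1\Big)\to0.\qedhere\]
\end{proof}

\subsection{Weighted averages of backward solutions}
Let $\pi_fh:=\int_\Dd hf$, and let $\Pi:=(\operatorname{Id}-\pi_f)^{\otimes m}$ be the operator that centers a function on $\Dd^m$ in each variable. For a vector-valued kernel $a$ on $\Dd^2$, set $\bar a(z,z'):=a(z,z')-\pi_f[a(z,\cdot)]$. For a scalar kernel $g$ and vector-valued kernels $a,c$, define
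\begin{gather*}
U_N[g]:=\frac1{N-1}\sum_{i\ne j}\Pi g(z_i,z_j),\qquad Y_i[a]:=\frac1{N-1}\sum_{j:j\ne i}\bar a(z_i,z_j),\\
Q_N[c,a]:=\sum_{i=1}^NY_i[c]\cdot Y_i[a].
\end{gather*}
We view $K$ as the kernel $K(x-x')$, so that the force on particle $i$ is $E(x_i)+Y_i[K]$. Since $\int bf\,dv=0$, we have
\begin{equation}\label{eq:q}
\sum_{i=1}^NY_i[K]\cdot b(z_i)=U_N[q],\qquad q(z,z'):=\tfrac12\big(K(x-x')\cdot b(z)+K(x'-x)\cdot b(z')\big).
\end{equation}

As $f$ need not be smooth, we specify a class in which we may compute. Call a function $\varphi$ on $(0,T)\times\Dd^m$ \emph{regular} if $\varphi$, $\nabla_V\varphi$ and $\Tc_m\varphi$ are bounded on bounded sets. For a standard mollifier $\eta_\e$ in $(t,Z)$, we have
\[\Tc_m(\varphi\ast\eta_\e)-(\Tc_m\varphi)\ast\eta_\e=\varphi\ast(V\cdot\nabla_X\eta)_\e,\]
and the kernel $V\cdot\nabla_X\eta$ has zero integral. So, for regular $\varphi$, the function $\varphi\ast\eta_\e$ and its images under $\nabla_V$ and $\Tc_m$ converge a.e.\ and locally boundedly. It follows that products and smooth functions of regular functions are regular, and obey the usual Leibniz and chain rules. In particular, $f$ and all its real powers are regular. For regular $\varphi$, set
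\[D_m\varphi:=\Tc_m\varphi+\sum_{i=1}^m\big(E(x_i)-2\alpha b(z_i)\big)\cdot\nabla_{v_i}\varphi.\]
By the Vlasov equation,
\begin{equation}\label{eq:D}
f^{\otimes m}D_m\varphi=\Big(\Tc_m+\sum_{i=1}^mE(x_i)\cdot\nabla_{v_i}\Big)(\varphi f^{\otimes m}).
\end{equation}

\begin{lem}\label{lem:calculus}\
\begin{enumerate}[(i)]
\item Let $g$ be a symmetric regular function on $(0,T)\times\Dd^2$ with bounded support. Then $U_N[g]$ is regular and bounded, and it has the bounded derivatives
\[D_NU_N[g]=U_N[D_2g],\qquad\nabla_{v_i}U_N[g]=2Y_i[\nabla_vg].\]
\item Let $\Theta$ be regular on $(0,T)\times\Dd^N$, with $\Theta$, $\nabla_V\Theta$, $D_N\Theta$ bounded. Then any backward solution $u$ satisfies $\frac d{dt}\E_t[ue^{-\Theta}]=\E_t[ue^{-\Theta}\Ec]$ in $\mathcal D'(0,T)$, where
\begin{equation}\label{eq:defect}
\Ec:=U_N[q]-D_N\Theta-\sum_{i=1}^NY_i[K]\cdot\nabla_{v_i}\Theta-\alpha|\nabla_V\Theta|^2.
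\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Integrate~\eqref{eq:D}, with $m=2$ and $\varphi=g$, over one or both particle variables. This shows that the partial averages of $g$ are regular and that $D_2\Pi g=\Pi D_2g$. Moreover, $\nabla_v\Pi g=\overline{\nabla_vg}$. This gives~(i).

For~(ii), let $\Lc_N:=\Tc_N+\sum_i(E(x_i)+Y_i[K])\cdot\nabla_{v_i}$ be the Liouville operator, and let $\Psi:=e^{-\Theta}f^{\otimes N}$. By~\eqref{eq:q}, \eqref{eq:D} and the chain rule, $\Lc_N\Psi=\Psi\Ec$. Equation~\eqref{eq:dual} means that $\iint u\,\Lc_N\varphi=0$ for all $\varphi\in C_c^\infty((0,T)\times\Dd^N)$. Since the forces are locally integrable, mollification and dominated convergence extend this to compactly supported regular $\varphi$. Take $\varphi=\omega(t)\chi(Z/L)\Psi$, where $\omega\in C_c^\infty(0,T)$ and $\chi\in C_c^\infty(\Dd^N)$ equals $1$ near the origin. The functions $\Psi$, $\nabla_V\Psi$, $Y_i[K]\Psi$ and $\Psi\Ec$ are integrable, and $V\cdot\nabla_X(\chi(Z/L))$ tends to $0$ pointwise and boundedly. Letting $L\uparrow\infty$ therefore gives the claim.
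\end{proof}

\section{Estimates under the product law}\label{sec:product}

In this section the time is fixed, and we drop it from the notation. Given $R\ge1$, a sequence of random variables $\Xi_N$ on $(\Dd^N,f^{\otimes N})$, and $\lambda\ge0$, we write
\[
\Xi_N\preceq\lambda\qquad\text{if}\qquad\sup_N\E|\Xi_N|\le R\lambda\quad\text{and}\quad\limsup_{N\uparrow\infty}\E\big[(|\Xi_N|-R\lambda)_+\big]\le e^{-R}\lambda.
\]
This relation is homogeneous, and it persists if $|\Xi_N|$ is decreased or $\lambda$ is increased. We shall use two further rules.
\begin{enumerate}[(R1)]
\item If $\Xi_N^\ell\preceq\lambda_\ell$ and $\sum_\ell\lambda_\ell<\infty$, then $\sum_\ell|\Xi_N^\ell|\preceq\sum_\ell\lambda_\ell$. Indeed, the positive part is subadditive, and the bound $\E|\Xi_N^\ell|\le R\lambda_\ell$ allows us to take the limsup term by term.
\item If $\sup_N\E|\Xi_N|\le\lambda$ and $\E|\Xi_N-c|\to0$ for a constant $c$, then $\Xi_N\preceq\lambda$. Indeed, $|c|\le\lambda$.
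\end{enumerate}

We recall the limit theorem for degenerate $U$-statistics~\cite[Section~5.5.2]{Ser}. If $g\in L^2(f^{\otimes2})$ is symmetric, then $U_N[g]$ converges in law to $\Gamma:=\sum_n\mu_n(\mathcal N_n^2-1)$. Here the $\mathcal N_n$ are independent standard Gaussians, and the $\mu_n$ are the eigenvalues of the operator with kernel $\Pi g$ on $L^2(f)$, so that $\sum_n\mu_n^2=\|\Pi g\|^2$.

\begin{lem}\label{lem:Ustat}
Let $g,h\in L^2(f^{\otimes2})$ and let $a:\Dd^2\to\R^d$ be bounded. With $C$ independent of $R$,
\begin{gather}
U_N[g]\preceq C\|g\|,\qquad R^{-1}U_N[g]\,U_N[h]\preceq C\|g\|\|h\|,\label{eq:U}\\
Q_N[a,a]\preceq C\|a\|^2,\qquad Q_N[K,a]\preceq C\Big(\|a\|+\int_{\Dd^2}|K||a|f^{\otimes2}\Big).\label{eq:Q}
\end{gather}
\end{lem}

\begin{proof}
We treat the two lines in turn.

\step1{Proof of~\eqref{eq:U}.}
Symmetrizing a kernel does not change $U_N$, so we may take $g$ symmetric with $\|g\|\le1$. By orthogonality, $\E[U_N[g]^2]=\frac{2N}{N-1}\|\Pi g\|^2$. This is at most $4$ and converges to $\E[\Gamma^2]$. Since $\E[e^{s(\mathcal N_n^2-1)}]\le e^{2s^2}$ for $|s|\le\frac14$, we have $\E[e^{|\Gamma|/4}]\le2e^{1/8}$. Writing $(y-c)_+=y-\min\{y,c\}$, we deduce
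\[
\lim_{N\uparrow\infty}\E\big[(U_N[g]^2-64R^2)_+\big]=\E\big[(\Gamma^2-64R^2)_+\big]\le\E\big[\Gamma^2e^{\frac18|\Gamma|-R}\big]\le Ce^{-R}.
\]
Hence $R^{-1}U_N[g]^2\preceq C$. Both bounds in~\eqref{eq:U} now follow by homogeneity from the inequalities $|y|\le R+R^{-1}y^2$ and $|yy'|\le y^2+y'^2$.

\step2{Proof of~\eqref{eq:Q}.}
Let $c$ stand for $a$ or $K$, and set
\[H(z,z',z''):=\bar c(z,z')\cdot\bar a(z,z''),\qquad w(z',z''):=\int_\Dd H(z,z',z'')f(z)\,dz.\]
As $H$ is centered in $z'$ and $z''$, we have $\Pi H=H-w$ and $\Pi w=w$. Expanding $Q_N$ gives
\[Q_N[c,a]=\tfrac{N-2}{N-1}U_N[w]+Q_N'+Q_N'',\]
where
\[
Q_N':=\frac1{(N-1)^2}\sum_{i\ne j}(\bar c\cdot\bar a)(z_i,z_j),\qquad Q_N'':=\frac1{(N-1)^2}\sum_{i,j,k\text{ distinct}}\Pi H(z_i,z_j,z_k).
\]
By the law of large numbers, $Q_N'$ converges in $L^1$ to a constant. (For a bounded kernel the variance is $O(N^{-1})$, and integrable kernels follow by density.) Next, the linear map $H\mapsto\sum\Pi H(z_i,z_j,z_k)$ has norm $O(N^3)$ in $L^1$, and $O(N^{3/2})$ in $L^2$ by orthogonality. By the Riesz-Thorin theorem,
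\begin{equation}\label{eq:RT}
\E|Q_N''|\lesssim N^{\frac3p-2}\|H\|_{L^p(f^{\otimes3})},\qquad\text{where $\tfrac3p-2<0$}.
\end{equation}

If $c=a$, then $H$ is bounded, so $Q_N''\to0$ in $L^1$. Also $\|w\|\le\|a\|^2$ by the Cauchy-Schwarz inequality, and $\E|Q_N[a,a]|=\E[Q_N']\le2\|a\|^2$. Therefore $\E|Q_N'+Q_N''|\lesssim\|a\|^2$.

If $c=K$, then $\bar c=K-E$, and~\eqref{eq:Kp} gives
\[\|H\|_{L^p(f^{\otimes3})}\lesssim\|a\|,\qquad\E|Q_N'|\le2\int_{\Dd^2}|\bar c||\bar a|f^{\otimes2}\lesssim\|a\|+\int_{\Dd^2}|K||a|f^{\otimes2}.\]
In particular, by~\eqref{eq:RT}, $\E|Q_N''|$ is $O(\|a\|)$ and tends to $0$. Furthermore, \eqref{eq:Kp} and the Cauchy-Schwarz inequality give $|w(z',z'')|^2\lesssim\int|\bar c(z,z')||\bar a(z,z'')|^2f(z)\,dz$. Integrating this first in $z'$, we find $\|w\|\lesssim\|a\|$.

In both cases, we conclude by applying~\eqref{eq:U} to $U_N[w]$ and (R2) to $Q_N'+Q_N''$.
\end{proof}

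\section{Two-particle correctors via kinetic regularization}

We first invert the constant-coefficient operator $\Tc_2$ approximately on a dyadic block. This is the only place where the cases $\alpha=0$ and $\alpha>0$ need different arguments. We write $(\xi,\eta)$ for the Fourier variables of $(X,V)$, and $L^2_t$ for $L^2(0,T)$.

\begin{lem}\label{lem:kinetic}
Let $n\ge2$, and let $S$ be a real symmetric function on $(0,T)\times\Dd^2$ with frequencies in $\{\frac n2\le|\xi|\le2n\}$ and with $M:=\|S\|_{L^2_tL^2_XH^\sigma_V}<\infty$. There is a real symmetric $G\in C_c^\infty([0,T]\times\Dd^2)$ such that
\[
\|G\|_{L^2_tL^2_XH^1_V}+n^{-\gamma}\|G\|_{L^2_tH^\gamma_XH^1_V}\lesssim n^{-2\kappa}M,\qquad\|\Tc_2G-S\|_{L^2}\lesssim n^{-\kappa}M.
\]
\end{lem}

\begin{proof}
We can take the real symmetric part of $G$ at the end. By density, we may assume that $\hat S$ is smooth and compactly supported. For $\lambda\ge0$, the solution of $(\Tc_2+\lambda)G=S$ with $G(0)=0$ is given by
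\[
\hat G(t,\xi,\eta)=\int_0^t\exp\Big(-\lambda s-\alpha\int_0^s|\eta+\tau\xi|^2d\tau\Big)\,\hat S(t-s,\xi,\eta+s\xi)\,ds.
\]
This $G$ is smooth in time with values in the Schwartz class, so multiplying it by a wide cut-off changes all the norms in the statement arbitrarily little. As it has the same frequencies $\xi$ as $S$, it suffices to find $\lambda$ such that
\[\|\langle\eta\rangle\hat G\|_{L^2}\lesssim n^{-2\kappa}M,\qquad\lambda\|\hat G\|_{L^2}\lesssim n^{-\kappa}M.\]

If $\alpha>0$, take $\lambda=0$. Since $\int_0^s|\eta+\tau\xi|^2d\tau\gtrsim s|\eta|^2+s^3|\xi|^2$, Minkowski's inequality gives
\[\|\langle\eta\rangle\hat G\|_{L^2}\lesssim M\int_0^\infty(1+s^{-\frac12})\,e^{-s^3n^2/C}\,ds\lesssim n^{-\frac13}M.\]

If $\alpha=0$, take $\lambda=n^{3/5}$. For $j=0,1$, set $P_j:=\int_0^ts^je^{-\lambda s}|\hat S(t-s,\xi,\eta+s\xi)|\,ds$. As $\int_\R\langle\eta+s\xi\rangle^{-2}ds\le\pi/|\xi|$, the Cauchy-Schwarz inequality gives
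\[P_j^2\lesssim\frac1n\int_0^ts^{2j}e^{-2\lambda s}\langle\eta+s\xi\rangle^2|\hat S(t-s,\xi,\eta+s\xi)|^2\,ds,\]
and thus $\|P_j\|_{L^2}\lesssim n^{-1/2}\lambda^{-j-1/2}M$. Using $\langle\eta\rangle\le\langle\eta+s\xi\rangle+2ns$, we obtain
\[
\lambda\|\hat G\|_{L^2}\le\lambda\|P_0\|_{L^2}\lesssim n^{-\frac15}M,\qquad\|\langle\eta\rangle\hat G\|_{L^2}\lesssim\lambda^{-1}M+n\|P_1\|_{L^2}\lesssim n^{-\frac25}M.\qedhere
\]
\end{proof}

We now apply this to the kernel $q$ of~\eqref{eq:q}. Set $\nu:=\kappa-\gamma>0$ and $\|g\|_*^2:=\int_0^T\|g\|_t^2\,dt$.

\begin{prop}\label{prop:corr}
There are functions $s_\ell$, and symmetric regular functions $g_\ell$ with bounded support in $(0,T)\times\Dd^2$, such that $q=\sum_{\ell\ge0}s_\ell$ in $L^1(f_t^{\otimes2}dZ\,dt)$ and
\begin{gather}
\|s_\ell\|_*\lesssim2^{\gamma\ell},\qquad\|g_\ell\|_*+\|\nabla_vg_\ell\|_*\lesssim2^{-(\gamma+2\nu)\ell},\label{eq:corr1}\\
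\|s_\ell-D_2g_\ell\|_*+\int_0^T\!\!\int_{\Dd^2}|K||\nabla_vg_\ell|f^{\otimes2}\lesssim2^{-\nu\ell}.\label{eq:corr2}
\end{gather}
\end{prop}

Here the supports are bounded but may reach $t=0$ and $t=T$.

\begin{proof}
We first decompose $q$, and then correct each piece.

\step1{Dyadic decomposition.}
Consider the space $\Xc:=L^2_xL^p_{x'}L^2_V+L^2(\Dd^2)$. Splitting $K$ at $|x-x'|=1$, we find for functions $A,A'$ on $\Dd$,
\begin{equation}\label{eq:X1}
\|K(x-x')A(z)A'(z')\|_\Xc\lesssim\|A\|_{L^2}\big(\|A'\|_{L^2}+\|A'\|_{L^\infty_xL^2_v}\big).
\end{equation}
H\"older's inequality, the embedding $H^\gamma(\R^d)\subset L^{p'}(\R^d)$ in the variable $x'$, and the bound on $\rho$ give, for functions $h,h'$ on $\Dd^2$,
\begin{equation}\label{eq:X2}
\int_{\Dd^2}|h||h'|\lesssim\|h\|_\Xc\|h'\|_{H^\gamma_XL^2_V},\qquad\int_{\Dd^2}|h|\sqrt{f^{\otimes2}}\lesssim\|h\|_\Xc.
\end{equation}
The function $S:=(f^{\otimes2})^\delta q$ is the symmetrization of $K(x-x')\cdot(f^\delta b)(z)f^\delta(z')$. By~\eqref{eq:H2} and~\eqref{eq:X1}, the latter is bounded in $\Xc$ uniformly in time, and so is its $V$-gradient if $\sigma=1$. By~\eqref{eq:X2} and duality, $S$ is then bounded in $H^{-\gamma}_XH^\sigma_V$.

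Let $S=\sum_{\ell\ge0}S_\ell$ be a smooth radial Littlewood-Paley decomposition in $X$, with $S_\ell$ having frequencies in $\{2^{\ell-1}\le|\xi|\le2^{\ell+1}\}$ for $\ell\ge1$. Set $s_\ell:=(f^{\otimes2})^{-\delta}S_\ell$. Since $f^{1/2-\delta}$ is bounded,
\[\|s_\ell\|_*\lesssim\|S_\ell\|_{L^2_tL^2_XH^\sigma_V}\lesssim2^{\gamma\ell}.\]
The partial sums of $\sum_\ell S_\ell$ are mollifications of $S$, and mollifications converge in $\Xc$. As $f^{1-\delta}\lesssim\sqrt f$, the second bound in~\eqref{eq:X2} and dominated convergence in time show that $\sum_\ell s_\ell$ converges to $q$ as claimed.

\step2{Correctors.}
Set $g_0:=0$. For $\ell\ge1$, let $G_\ell$ be given by Lemma~\ref{lem:kinetic} for $S_\ell$ and $n=2^\ell$, and set $g_\ell:=(f^{\otimes2})^{-\delta}G_\ell$. This function is regular and has bounded support. The lemma yields
\begin{equation}\label{eq:G}
2^{\gamma\ell}\|G_\ell\|_{L^2_tL^2_XH^1_V}+\|G_\ell\|_{L^2_tH^\gamma_XH^1_V}\lesssim2^{-2\nu\ell},\qquad\|\Tc_2G_\ell-S_\ell\|_{L^2}\lesssim2^{-\nu\ell}.
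\end{equation}
By the chain rule, $(\Tc_1+E\cdot\nabla_v)f^{1-\delta}=\alpha\delta(1-\delta)|b|^2f^{1-\delta}$. Hence~\eqref{eq:D} gives
\[
(f^{\otimes2})^\delta D_2g_\ell=\Tc_2G_\ell+\sum_{i=1}^2\Big(\big(E(x_i)-2\alpha(1-\delta)b(z_i)\big)\cdot\nabla_{v_i}+\alpha\delta(1-\delta)|b(z_i)|^2\Big)G_\ell.
\]
Also $(f^{\otimes2})^\delta\nabla_vg_\ell=\nabla_vG_\ell-\delta b(z)G_\ell$. By~\eqref{eq:H3}, we deduce the pointwise bounds
\begin{align*}
\sqrt{f^{\otimes2}}\,\big(|g_\ell|+|\nabla_vg_\ell|\big)&\lesssim|G_\ell|+|\nabla_VG_\ell|,\\
\sqrt{f^{\otimes2}}\,|s_\ell-D_2g_\ell|&\lesssim|G_\ell|+|\nabla_VG_\ell|+|\Tc_2G_\ell-S_\ell|.
\end{align*}
With~\eqref{eq:G}, these prove~\eqref{eq:corr1} and the bound on the first term of~\eqref{eq:corr2}. For the second term, we use~\eqref{eq:X1} with $A=A'=\sqrt f$, and then~\eqref{eq:X2}:
\[
\int_{\Dd^2}|K||\nabla_vg_\ell|f^{\otimes2}\lesssim\int_{\Dd^2}|K|\sqrt{f^{\otimes2}}\,\big(|G_\ell|+|\nabla_VG_\ell|\big)\lesssim\|G_\ell\|_{H^\gamma_XH^1_V}.
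\]
It remains to integrate in time and to apply~\eqref{eq:G} once more.
\end{proof}

\section{Bounded weight and the mean-field limit}\label{sec:gronwall}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $s_\ell,g_\ell$ be given by Proposition~\ref{prop:corr}, and set
\[r_\ell:=s_\ell-D_2g_\ell,\qquad a_\ell:=\nabla_vg_\ell,\qquad\e_\ell:=\tfrac14(1-2^{-\nu})2^{-\nu\ell},\]
so that $\sum_{\ell\ge0}\e_\ell=\frac14$. Since $\E_t|U_N[g]|\le4N\|g\|_{L^1(f_t^{\otimes2})}$ for any kernel $g$, we can choose $L_N$ so large that the remainder $q_N:=q-\sum_{\ell\le L_N}s_\ell$ satisfies
\begin{equation}\label{eq:tail}
\int_0^T\E_t\big|U_N[q_N]\big|\,dt\to0.
\end{equation}

\step1{The weight and its defect.}
Given $R\ge1$, define
\[
\Theta_N:=\sum_{\ell\le L_N}R\e_\ell\sin y_\ell,\qquad y_\ell:=\frac{U_N[g_\ell]}{R\e_\ell}.
\]
Then $|\Theta_N|\le\frac R4$. By Lemma~\ref{lem:calculus}(i) and the chain rule, $\Theta_N$ satisfies the assumptions of Lemma~\ref{lem:calculus}(ii), and
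\begin{align*}
\nabla_{v_i}\Theta_N&=2\sum_{\ell\le L_N}\cos y_\ell\;Y_i[a_\ell],\\
D_N\Theta_N&=\sum_{\ell\le L_N}\Big(\cos y_\ell\;U_N[s_\ell-r_\ell]+\frac{4\alpha\sin y_\ell}{R\e_\ell}Q_N[a_\ell,a_\ell]\Big).
\end{align*}
The associated defect~\eqref{eq:defect} is therefore
\begin{multline*}
\Ec_N=U_N[q_N]+\sum_{\ell\le L_N}\Big((1-\cos y_\ell)\,U_N[s_\ell]+\cos y_\ell\,\big(U_N[r_\ell]-2Q_N[K,a_\ell]\big)\Big)\\
-\sum_{\ell\le L_N}\frac{4\alpha\sin y_\ell}{R\e_\ell}Q_N[a_\ell,a_\ell]-\alpha|\nabla_V\Theta_N|^2.
\end{multline*}
We have $|1-\cos y|\le|y|$, and $|\nabla_V\Theta_N|^2\le\sum_\ell\e_\ell^{-1}Q_N[a_\ell,a_\ell]$ by the Cauchy-Schwarz inequality. Hence $|\Ec_N|\le|U_N[q_N]|+\Xi_N$, where
\[
\Xi_N:=\sum_{\ell\ge0}\Big(\frac{|U_N[s_\ell]\,U_N[g_\ell]|}{R\e_\ell}+|U_N[r_\ell]|+2|Q_N[K,a_\ell]|+\frac{5\alpha}{\e_\ell}Q_N[a_\ell,a_\ell]\Big).
\]

\step2{Estimate of the defect.}
With a large enough constant $C$, define
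\[
\Lambda(t):=C\sum_{\ell\ge0}\Big(\frac{\|s_\ell\|_t\|g_\ell\|_t+\|a_\ell\|_t^2}{\e_\ell}+\|r_\ell\|_t+\|a_\ell\|_t+\int_{\Dd^2}|K||a_\ell|f_t^{\otimes2}\Big).
\]
This function depends neither on $N$ nor on $R$. By~\eqref{eq:corr1}--\eqref{eq:corr2}, the time integral of its $\ell$th term is $O(2^{-\nu\ell})$, so $\Lambda\in L^1(0,T)$. By Lemma~\ref{lem:Ustat} and (R1), we have $\Xi_N(t)\preceq\Lambda(t)$ for a.e.\ $t$. Set
\[e_N(t):=\E_t\big[(\Xi_N-R\Lambda)_+\big]+\E_t\big|U_N[q_N]\big|.\]
The first term is dominated by $R\Lambda(t)$. Fatou's lemma and~\eqref{eq:tail} thus give
\begin{equation}\label{eq:eN}
\limsup_{N\uparrow\infty}\int_s^te_N\le e^{-R}\int_s^t\Lambda\qquad\text{for all $0\le s\le t\le T$}.
\end{equation}

\step3{Conclusion.}
Let $I_N(t):=\E_t[u_N]$. This is continuous on $[0,T]$, because $u_N$ is weakly-$*$ continuous and $f$ is continuous in $L^1$. By Lemma~\ref{lem:calculus}(ii), $\E_t[u_Ne^{-\Theta_N}]$ agrees a.e.\ with an absolutely continuous function $J_N$. As $0\le u_N\le1$ and $|\Theta_N|\le\frac R4$, we have
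\[e^{-R/4}I_N\le J_N\le e^{R/4}I_N,\qquad|J_N'|\le R\Lambda J_N+e^{R/4}e_N.\]
By continuity, the first two inequalities hold at every time in $[0,T]$. Let $s\le t$ be such that $\int_s^t\Lambda\le\frac14$. Gronwall's inequality gives
\[J_N(s)\le e^{R/4}\Big(J_N(t)+e^{R/4}\int_s^te_N\Big),\]
and therefore, by~\eqref{eq:eN},
\[\limsup_{N\uparrow\infty}I_N(s)\le e^{3R/4}\limsup_{N\uparrow\infty}I_N(t)+e^{-R/4}.\]
Neither $I_N$ nor the condition on $s,t$ depends on $R$. Letting $R\uparrow\infty$, we see that $I_N(t)\to0$ implies $I_N(s)\to0$. Since $\Lambda$ is integrable, $[0,T]$ splits into finitely many such intervals, and we conclude that $I_N(0)\to0$.
\end{proof}

\end{document}
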